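\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zz}{\mathbf{Z}}
\newcommand{\nn}{\mathbf{N}}
\newcommand{\ff}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\Exp}[1]{\mathrm{e}^{#1}}

\begin{document}

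\title{On the G\'acs--K\"orner theorem for sources with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the G\'acs--K\"orner common information of any two sources driven by an irreducible finite-state Markov chain. It is the growth rate of the entropy of a connected component of their support graph, taken with the end states fixed. Above this rate, agreement without communication is exponentially unlikely. Below it, agreement is possible with probability bounded away from zero, and with probability tending to one under a synchronization condition that cannot be dropped. For every finitely presented group, we realize the asymptotic entropy of a random walk on the group as the common information of a Markov pair with i.i.d.\ marginals and no common factor. Hence positivity of the common information is undecidable, and its value need not be a computable number.
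\end{abstract}

\section{Introduction}

Suppose that two observers hold correlated sequences $X_1^n$ and $Y_1^n$ and cannot communicate. How much randomness can they agree on? In 1973, G\'acs and K\"orner~\cite{GK73} answered this question for i.i.d.\ pairs $(X_i,Y_i)$. Form the bipartite graph whose edges are the pairs of letters of positive probability, and let $X_1\wedge Y_1$ be the connected component containing $(X_1,Y_1)$. Both observers know this component, and the theorem says that they can do no better: the optimal rate is
\begin{equation}\label{eq:GK}
    H(X_1\wedge Y_1).
\end{equation}
Witsenhausen~\cite{Wit75} sharpened the result using maximal correlation, and Ahlswede and G\'acs~\cite{AG76} did so using hypercontractivity. Ahlswede and Csisz\'ar~\cite{AC98} placed it at the zero-communication end of a theory of common randomness. Other proofs are given in~\cite{MM12,Csi23}, and the memoryless theory is surveyed in~\cite{STW20,YT22}.

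These arguments rest on independence in time. The Slepian--Wolf theorem, from the same year, was soon extended to all ergodic pairs~\cite{Cov75}. By contrast, we know of no determination of the G\'acs--K\"orner rate even when $(X_i,Y_i)$ is a Markov chain. The closest work is that of Beigi, Etesami and Gohari~\cite{BEG17}. They ask whether common bits can be extracted at all when an adversary chooses the law of each pair of letters, and they essentially reduce this question to one about a letter-by-letter common part.

In this paper, we solve the problem for all irreducible Markov and hidden-Markov pairs. There are two obvious guesses for the answer: the limit of $\frac1n H(X_1^n\wedge Y_1^n)$, and the entropy of the largest stationary factor common to $X$ and $Y$. Both are wrong. Theorem~\ref{thm:main} shows that the right quantity is
\[
    \kappa=\lim_{n\to\infty}\frac1n H(C_n),
\]
where $C_n$ is the component of $(X_1^n,Y_1^n)$ in the support graph obtained after \emph{fixing the states at times $0$ and $n$}. The limit cannot be replaced by any computable expression like~\eqref{eq:GK}: there is a Markov pair with rational transition probabilities for which $\kappa$ is not a computable number. The several usual definitions of common information coincide for memoryless sources. With memory, the one demanding vanishing error and no communication at all can be strictly smaller than the others, and we compute it under an additional condition.

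Section~\ref{sec:setting} contains the definitions and the coding theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:groups} builds sources out of group presentations and draws the consequences for computability. Section~\ref{sec:gap} shows that the additional condition cannot be removed, and records what remains open. Section~\ref{sec:examples} evaluates $\kappa$ in some examples.

\section{Setting and main result}\label{sec:setting}

Let $\cA$, $\cB$ and $\cS$ be finite sets. For each $s\in\cS$, let $M(s;\,\cdot\,)$ be a probability vector on $\cA\times\cB\times\cS$. We assume that the stochastic matrix $\sum_{a,b}M(s;a,b,s')$ is irreducible, and we write $\pi$ for its invariant vector. The associated \emph{finite-state source} is the stationary process $(X_i,Y_i,S_i)_{i\in\zz}$ in which $(X_i,Y_i,S_i)$ has law $M(S_{i-1};\,\cdot\,)$ given the past. Alice sees $X_1^n$ and Bob sees $Y_1^n$; the states $S_i$ are hidden. This covers irreducible Markov chains $(X_i,Y_i)$ of any order, and all pairs of functions of an irreducible finite Markov chain. Entropies are in nats.

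A \emph{scheme of rate $R$} is a pair of partially defined functions $f$ on $\cA^n$ and $g$ on $\cB^n$ such that
\[
    \P\{f(X_1^n)=u\}\le \Exp{-nR}\qquad\text{for every } u.
\]
It \emph{succeeds} if $f(X_1^n)$ and $g(Y_1^n)$ are defined and equal. Let $p_n(R)$ be the largest probability of success. We also consider the two customary entropic definitions:
\begin{itemize}
\item $K$ is the supremum of $\liminf_n \frac1n H(f_n(X_1^n))$ over sequences of everywhere defined functions with $\P\{f_n(X_1^n)\ne g_n(Y_1^n)\}\to0$;
\item $K^+$ is the supremum of $\limsup_n\frac1n H(U_n)$ over finite-valued random variables $U_n$, jointly distributed with the source, such that $H(U_n|X_1^n)+H(U_n|Y_1^n)=o(n)$.
\end{itemize}
Fano's inequality gives $K\le K^+$. The quantity $K^+$ is the one used e.g.\ in~\cite{Csi23}. It also bounds what can be agreed on after $o(n)$ bits of interactive communication.

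\begin{definition}
For $s,s'\in\cS$, let $\Gamma_n(s,s')$ be the bipartite graph, without isolated vertices, whose edges are the pairs $(x,y)\in\cA^n\times\cB^n$ with
\[
    \P\{X_1^n=x,\ Y_1^n=y,\ S_n=s' \mid S_0=s\}>0.
\]
A \emph{class} of length $n$ is a triple made of $s$, $s'$ and a connected component of $\Gamma_n(s,s')$. For an integer interval $I=(i,j]$, the random class $C_I$ consists of $S_i$, $S_j$ and the component containing the edge $(X_{i+1}^j,Y_{i+1}^j)$. We set
\[
    C_n\coloneqq C_{(0,n]},\qquad H_n\coloneqq H(C_n),\qquad \kappa\coloneqq\inf_{n\ge1}\frac{H_n}{n}.
\]
\end{definition}

Only the statements about vanishing error require a hypothesis beyond irreducibility.
\begin{description}
\item[PM] The source has the \emph{posterior meeting} property if the following holds. Whenever $S'$ is a conditionally independent copy of the sequence $S$ given the whole sequence $X$, almost surely $S_i=S'_i$ for some $i\in\zz$; and likewise with $Y$ in place of $X$.
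\end{description}

\begin{remark}
Condition PM holds, for instance, if some word in $X$ and some word in $Y$, both of positive probability, each determine the state at one instant. It is far from requiring this; see Sections~\ref{sec:groups} and~\ref{ssec:positive}.
\end{remark}

\begin{theorem}\label{thm:main}
For every finite-state source, $H_n/n\to\kappa$ and the following hold.
\begin{enumerate}[i.]
\item If $R>\kappa$, then $p_n(R)\le\Exp{-cn}$ for some $c>0$ and all large $n$.
\item If $R<\kappa$, then $\liminf_n p_n(R)\ge|\cS|^{-2}$.
\item If $R<\kappa$ and PM holds, then $p_n(R)\to1$.
\item $K^+=\kappa$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:K}
If PM holds, then $K=K^+=\kappa$.
\end{corollary}

\begin{proof}
Let $0<R<\kappa$ and extend optimal schemes of rate $R$ by a new symbol. By Part~iii, they disagree with probability tending to $0$, while $H(f(X_1^n))\ge nR\,p_n(R)$. Hence $K\ge\kappa$, and Part~iv gives the reverse inequality.
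\end{proof}

\begin{remark}
By Part~iv, $\kappa$ depends only on the law of $(X,Y)$ and not on its representation. If $(X_i,Y_i)$ is itself a Markov chain, take $S_i=(X_i,Y_i)$. Alice and Bob then learn $C_{(1,n]}$ without error by exchanging their first and last letters.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The proof has three ingredients.
\begin{enumerate}
\item[I.] \emph{Little can be agreed on beyond the classes of long blocks.} Revealing these classes costs about $n\kappa$ nats. It leaves independent blocks with connected supports, to which the hypercontractivity argument of~\cite{AG76} applies.
\item[II.] \emph{The class of a long interval has a middle part that is insensitive to the endpoints.} This is needed because neither observer knows the end states, and a class cannot in general be ``trimmed''. We use the conditional law of the class of a slightly smaller interval instead.
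\item[III.] \emph{Under PM, each observer can simulate this middle part.} A hidden path drawn from the posterior meets the true path near both ends, and the two paths have the same class between meetings.
\end{enumerate}

\subsection{Preliminaries}

By the \emph{path} on $(i,j]$ we mean $(S_i,X_{i+1},Y_{i+1},S_{i+1},\dotsc,X_j,Y_j,S_j)$.

\begin{lemma}\label{lem:basic}
Classes have the following properties.
\begin{enumerate}[a.]
\item $C_{(i,j]}$ is a function of $(S_i,S_j,X_{i+1}^j)$, and also of $(S_i,S_j,Y_{i+1}^j)$.
\item $C_{(i,k]}$ is a function of $C_{(i,j]}$ and $C_{(j,k]}$ whenever $i<j<k$.
\item If $I\subseteq J\subseteq J'$, then $C_I$ and $C_{J'}$ are conditionally independent given $C_J$.
\item Let $\phi_n\coloneqq-\ln\P\{C_n=c\}|_{c=C_n}$. Then $H_n/n\to\kappa$, and $\phi_n/n\to\kappa$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~a holds because a vertex determines its component.

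If $(x,y)$ is an edge of $\Gamma_m(s,s')$ and $(x',y')$ is an edge of $\Gamma_n(s',s'')$, then $(xx',yy')$ is an edge of $\Gamma_{m+n}(s,s'')$. Replacing either of the first two edges by one sharing a vertex with it gives an edge sharing a vertex with $(xx',yy')$. This proves Part~b. We write $cc'$ for the resulting product of classes.

Given the end states of $J$, the path inside $J$ is independent of the path outside. The class $C_J$ is a function of the inside that includes the end states, so the same independence holds given $C_J$. By Part~b, $C_{J'}$ is a function of $C_J$ and the outside. This proves Part~c.

Finally, if $c$ ends and $c'$ starts in the state $s'$, then
\begin{equation}\label{eq:supermult}
    \P\{C_{m+n}=cc'\}\ge\P\{C_m=c,\ C_{(m,m+n]}=c'\}=\frac{\P\{C_m=c\}\,\P\{C_n=c'\}}{\pi(s')}.
\end{equation}
As $\pi(s')\le1$, the nonnegative sequence $(\phi_n)$ is subadditive over the shift. The source is ergodic and $\E\phi_n=H_n$, so Part~d follows from Kingman's theorem.
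\end{proof}

Given an interval $J\subseteq(0,n]$ and a number $R'$, call a pair $(x,c)$ \emph{good} if
\[
    \P\{C_J=c\}\le\Exp{-nR'}\qquad\text{and}\qquad \P\{C_J=c\mid X_1^n=x\}\ge\tfrac1n .
\]
For every fixed class $c$, this definition gives
\begin{equation}\label{eq:good-rare}
    \P\{(X_1^n,c)\text{ is good}\}\le n\,\Exp{-nR'}.
\end{equation}
Given $X_1^n$, the class $C_J$ takes at most $|\cS|^2$ values, so that
\begin{equation}\label{eq:good-typ}
    \P\{(X_1^n,C_J)\text{ is not good}\}\le\P\{\phi_{|J|}<nR'\}+\frac{|\cS|^2}{n}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}.ii]
Take $J=(0,n]$ and $R<R'<\kappa$. Choose $(s,s')$, depending on $n$, with $\P\{S_0=s,S_n=s'\}\ge|\cS|^{-2}$. Let $g(y)$ be the class of $y$ in $\Gamma_n(s,s')$, if $y$ is a vertex. Let $f(x)$ be the class $c$ of $x$ in the same graph, if $x$ is a vertex and $(x,c)$ is good. By~\eqref{eq:good-rare}, this scheme has rate $R$ for large $n$. It succeeds whenever $(S_0,S_n)=(s,s')$ and $(X_1^n,C_n)$ is good. We conclude with~\eqref{eq:good-typ} and Lemma~\ref{lem:basic}.d.
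\end{proof}

\subsection{Ingredient I}

We prove the converse in a form that allows each observer to output a list.

\begin{proposition}\label{prop:converse}
For every $R>\kappa$ there is $c>0$ such that the following holds for all large $n$ and all $\Lambda\ge1$. Let $A_u\subseteq\cA^n$ and $B_u\subseteq\cB^n$ be finite families of sets with $\P\{X_1^n\in A_u\}\le\Exp{-nR}$. Suppose that every word lies in at most $\Lambda$ of the $A_u$, respectively of the $B_u$. Then
\[
    \P\{X_1^n\in A_u\text{ and }Y_1^n\in B_u\text{ for some }u\}\le\Lambda\Exp{-cn}.
\]
\end{proposition}

\begin{proof}
Let $\delta=(R-\kappa)/4$. Choose $L$ coprime to the period of the state chain and such that $H_L\le L(\kappa+\delta)$. Put $m=\lceil n/L\rceil$, $Z_j=C_{((j-1)L,jL]}$ and $Z=(Z_1,\dotsc,Z_m)$. The sequence $(Z_j)$ is a finite Markov chain, and it is irreducible by the choice of $L$. As in~\eqref{eq:supermult},
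\[
    \P\{Z=z\}\ge\prod_{j=1}^m\P\{C_L=z_j\}
\]
for every $z$ of positive probability. Minus the logarithm of the right-hand side is an additive functional of the chain, with mean $mH_L$. By the large-deviation bound for such functionals~\cite[\S3.1]{DZ}, it exceeds $mL(\kappa+2\delta)$ with exponentially small probability. Thus, outside an event of probability at most $\Exp{-c_1n}$ with $c_1>0$, the value $z$ of $Z$ satisfies
\begin{equation}\label{eq:typ-z}
    \P\{Z=z\}\ge\Exp{-n(\kappa+3\delta)}.
\end{equation}

Fix such a $z$. The event $\{Z=z\}$ fixes the states at the times $jL$ and restricts the $j$th pair of blocks to the edges of one component. Conditionally on it, the $m$ pairs of blocks are therefore independent. Each has a connected support, and its law belongs to a finite family depending only on $L$. Write
\[
    a_u=\P\{X_1^n\in A_u\mid Z=z\},\qquad b_u=\P\{Y_1^n\in B_u\mid Z=z\}.
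\]
Then $a_u\le\Exp{-\delta n}$ by~\eqref{eq:typ-z}, and both $\sum_u a_u$ and $\sum_u b_u$ are at most $\Lambda$. With $\gamma>0$ from Lemma~\ref{lem:AG}, the conditional probability of the event in question is at most
\[
    \sum_u a_u^{\frac12+\gamma}b_u^{\frac12}\le\Exp{-\gamma\delta n}\sum_u\sqrt{a_ub_u}\le\Lambda\Exp{-\gamma\delta n}.
\]
Any $c<\min\{c_1,\gamma\delta\}$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.i and iv]
For Part~i, take $A_u=f^{-1}(u)$, $B_u=g^{-1}(u)$ and $\Lambda=1$.

By Lemma~\ref{lem:basic}.a, both $H(C_n|X_1^n)$ and $H(C_n|Y_1^n)$ are at most $2\ln|\cS|$, so $K^+\ge\kappa$. Conversely, let $(U_n)$ be as in the definition of $K^+$. Fix $R>\kappa$, let $c$ be as in Proposition~\ref{prop:converse}, and put $\Lambda=\Exp{\epsilon n}$ with $0<\epsilon<c$. Define
\[
    A_u=\{x:\P\{U_n=u\mid X_1^n=x\}\ge\Lambda^{-1}\},
\]
and define $B_u$ in the same way from $Y_1^n$. Every word lies in at most $\Lambda$ of these sets, and $\P\{X_1^n\in A_u\}\le\Lambda\,\P\{U_n=u\}$. By Markov's inequality,
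\[
    \P\{X_1^n\notin A_{U_n}\text{ or }Y_1^n\notin B_{U_n}\}\le\frac{H(U_n|X_1^n)+H(U_n|Y_1^n)}{\epsilon n}\to0 .
\]
Let $\cU=\{u:\P\{U_n=u\}>\Lambda^{-1}\Exp{-nR}\}$, so that $|\cU|\le\Exp{n(R+\epsilon)}$. Proposition~\ref{prop:converse}, applied to the indices $u\notin\cU$, gives $\P\{U_n\notin\cU\}\to0$. On this exceptional event we describe $U_n$ by first describing $X_1^n$, and find
\[
    H(U_n)\le\ln2+\ln|\cU|+\P\{U_n\notin\cU\}\,n\ln|\cA|+H(U_n|X_1^n)\le n(R+\epsilon)+o(n).
\]
Letting $\epsilon\to0$ and then $R\to\kappa$ gives $K^+\le\kappa$.
\end{proof}

\subsection{Ingredients II and III}

The next lemma does not use PM. Deducing approximate invariance from a small entropy increment is a device from the theory of random walks; see~\cite{KV83,BDKY15}.

\begin{lemma}\label{lem:middle}
Let $k,r\in\nn$, $\eta>0$ and $\theta\in(0,1)$. There is $b\in\nn$ such that, for all large $n$, one can find intervals $I\subseteq J\subseteq J'\subseteq(r,n-r]$ with the following properties: $|I|\ge(1-\theta)n$; $J$ extends $I$ by at most $b$ on each side; $J'$ extends $J$ by exactly $k$ on each side; and
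\[
    H(C_I|C_{J'})-H(C_I|C_J)\le\eta .
\]
\end{lemma}

\begin{proof}
Choose $m$ so large that $b\coloneqq mk$ satisfies $H_b\le b\kappa+m\eta/4$. For large $n$, there is $\ell$ with $(1-\theta)n\le\ell\le n-2r-2b$ and
\[
    H_{\ell+2b}-H_\ell\ge2b\kappa-m\eta/2 .
\]
Otherwise, summing the opposite inequality along a progression of step $2b$ across this range would contradict $H_n=\kappa n+o(n)$.

Let $I_j=(r+b-jk,\ r+b+\ell+jk]$ and $D_j=H(C_{I_0}|C_{I_j})$ for $0\le j\le m$. Then $D_0=0$. By Lemma~\ref{lem:basic}.b we have $H(C_{I_m}|C_{I_0})\le2H_b$, so that
\[
    D_m=H(C_{I_0})+H(C_{I_m}|C_{I_0})-H(C_{I_m})\le H_\ell+2H_b-H_{\ell+2b}\le m\eta .
\]
Hence $D_{j+1}-D_j\le\eta$ for some $j<m$. Take $I=I_0$, $J=I_j$ and $J'=I_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:meet}
Suppose that PM holds and let $\epsilon>0$. There are $k,r\in\nn$ with the following property. If $S'$ is a conditionally independent copy of $S_0^n$ given $X_1^n$, or given $Y_1^n$, and if $r\le i\le n-r-k$, then
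\[
    \P\{S_j\ne S'_j\text{ for all }j\in[i,i+k]\}\le\epsilon .
\]
\end{lemma}

\begin{proof}
It suffices to treat $X$. The coupling in PM is stationary. We may thus choose $k$ so that, in that coupling, any $k+1$ consecutive times contain no meeting with probability at most $\epsilon/2$.

Let $\nu$, $\nu'$ and $\nu''$ be the conditional laws of $S_i^{i+k}$ given $X$, given $X_1^n$, and given $X_{i-r+1}^{i+k+r}$, respectively. By martingale convergence and stationarity, we may choose $r$ with $\E\tv(\nu,\nu'')\le\epsilon/8$. Conditioning on $X_1^n$ and using Jensen's inequality gives $\E\tv(\nu',\nu'')\le\epsilon/8$. Hence $\E\tv(\nu\otimes\nu,\nu'\otimes\nu')\le\epsilon/2$, and the claim follows.
\end{proof}

We also use \emph{correlated sampling}~\cite{KT02,Hol09}: for any finite set, there is a random map $\xi$, sending each probability vector $Q$ on the set to a point of its support, such that
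\begin{equation}\label{eq:corr-samp}
    \P\{\xi(Q)\ne\xi(Q')\}\le2\tv(Q,Q')\qquad\text{for all }Q,Q'.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}.iii]
We may assume $R>0$. Choose $R'$ and $\theta$ with $R<R'<(1-\theta)\kappa$, and let $\epsilon>0$. Take $k$ and $r$ from Lemma~\ref{lem:meet}. Then take $b$, $I$, $J$ and $J'$ from Lemma~\ref{lem:middle} with $\eta=\epsilon^2(k+1)^{-4}$.

For an interval $F$ with $J\subseteq F\subseteq J'$, let $Q_F(c)$ be the conditional law of $C_I$ given $C_F=c$. By Lemma~\ref{lem:basic}.c, the expected relative entropy of $Q_J(C_J)$ with respect to $Q_F(C_F)$ equals
\[
    H(C_I|C_F)-H(C_I|C_J)\le H(C_I|C_{J'})-H(C_I|C_J)\le\eta .
\]
There are $(k+1)^2$ such intervals $F$. By Pinsker's inequality, the function of the path
\[
    \Delta\coloneqq\max_{J\subseteq F\subseteq J'}\tv\big(Q_J(C_J),Q_F(C_F)\big)
\]
therefore satisfies $\E\Delta\le(k+1)^2\sqrt\eta=\epsilon$.

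Alice uses private randomness to draw a path on $(0,n]$ from its conditional law given $X_1^n$. We mark functions of her path with a superscript $\mathrm A$. Her path has the same law as the true one, and carries the same word $X_1^n$. By Lemma~\ref{lem:meet}, with probability at least $1-2\epsilon$, the two paths have the same states at both endpoints of some interval $F$ with $J\subseteq F\subseteq J'$. In that case $C_F^{\mathrm A}=C_F$ by Lemma~\ref{lem:basic}.a, and so
\[
    \tv\big(Q_J(C_J^{\mathrm A}),Q_J(C_J)\big)\le\Delta^{\mathrm A}+\Delta .
\]
The expectation of the left-hand side is thus at most $4\epsilon$. Bob does the same with $Y_1^n$, and the triangle inequality gives
\[
    \E\tv\big(Q_J(C_J^{\mathrm A}),Q_J(C_J^{\mathrm B})\big)\le8\epsilon .
\]

Let $\xi$ be as in~\eqref{eq:corr-samp} and independent of everything else. Bob outputs $\xi(Q_J(C_J^{\mathrm B}))$. Alice outputs $\xi(Q_J(C_J^{\mathrm A}))$ if $(X_1^n,C_J^{\mathrm A})$ is good, and nothing otherwise. Since $|J|\ge(1-\theta)n$, the bounds~\eqref{eq:good-typ} and~\eqref{eq:corr-samp} show that they fail with probability at most $16\epsilon+o(1)$. By averaging, we can fix $\xi$ and the private randomness so that this remains true. We obtain deterministic partial functions $f$ and $g$.

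It remains to check the rate. If $f(x)=u$, then there is a class $c$ such that $(x,c)$ is good and $Q_J(c)$ charges $u$. By Lemma~\ref{lem:basic}.b, such a $c$ is the product of $u$ with a class on each side, of prescribed lengths at most $b$. For a given $u$, this leaves at most $|\cS|^4|\cA|^{2b}$ possibilities for $c$. By~\eqref{eq:good-rare},
\[
    \P\{f(X_1^n)=u\}\le|\cS|^4|\cA|^{2b}\,n\,\Exp{-nR'}\le\Exp{-nR}
\]
for large $n$. Hence $\liminf_n p_n(R)\ge1-16\epsilon$, and $\epsilon$ was arbitrary.
\end{proof}

\section{A Group-theoretic construction}\label{sec:groups}

The components of the graphs $\Gamma_n$ can encode word rewriting; a similar phenomenon appears in the study of common knowledge in games~\cite{BB18}. Here we exploit it at the level of entropy.

A \emph{triangular presentation} consists of a finite alphabet $\cG$, an involution $a\mapsto\bar a$ of $\cG$ fixing a distinguished letter $e$, and a set $\cT\subseteq\cG^3$ containing $(a,e,a)$, $(e,a,a)$ and $(a,\bar a,e)$ for all $a$. The monoid with generators $\cG$ and relations $e=1$ and $ab=c$ for $(a,b,c)\in\cT$ is then a group $G$. Any finite group presentation can be effectively put in this form, by adding letters for the prefixes of the relators and for inverses.

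We write $[v]\in G$ for the product of a word $v$, and $\mu$ for the law of $[a]$ with $a$ uniform in $\cG$. The \emph{asymptotic entropy} of the corresponding random walk is
\[
    h(G,\mu)\coloneqq\lim_{n\to\infty}\frac1n H(\mu^{*n}).
\]

\begin{theorem}\label{thm:group}
From any triangular presentation one can effectively construct a stationary, irreducible, aperiodic Markov chain $(X_i,Y_i)$ with rational transition probabilities such that:
\begin{enumerate}[i.]
\item each of $X$ and $Y$ is i.i.d.\ uniform;
\item $K=K^+=h(G,\mu)$;
\item $X_1^n\wedge Y_1^n$ is constant for every $n$, and every random variable that is almost surely both a function of $X$ and a function of $Y$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\equiv$ be the equivalence relation on $\cG^2$ generated by $ab\equiv ce$ for $(a,b,c)\in\cT$. A \emph{move} replaces two adjacent letters of a word by an equivalent pair. Moves preserve products, and $ea\equiv ae$ for every $a$.

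We first define letters $(V_i,W_i)$ and states $S_i$. From a state $o$, the chain does one of two things, each with probability $\frac12$:
\begin{itemize}
\item it emits $(a,a)$ with $a$ uniform in $\cG$, and stays at $o$;
\item it draws $ab$ uniformly in $\cG^2$ and $cd$ uniformly among the pairs equivalent to $ab$, emits $(a,c)$, and goes to the state $(b,d)$.
\end{itemize}
From $(b,d)$, it emits $(b,d)$ and returns to $o$. Let $\cS$ be the set of reachable states, and let $N=|\cS|+1$.

Next we mask the state. Give the states other than $o$ distinct labels in $\{2,\dotsc,N-1\}$. Let $\lambda_i$ be the label of $S_i$, or a fresh fair bit in $\{0,1\}$ if $S_i=o$. With $\Theta_i$ independent and uniform in $\zz/N\zz$, put
\[
    X_i=(V_i,\Theta_i),\qquad Y_i=(W_i,\Theta_i+\lambda_i).
\]
The pair $(X_i,Y_i)$ determines $S_i$. It is therefore a Markov chain, irreducible and aperiodic on its support. All classes below refer to the states $S_i$.

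\begin{enumerate}[i.]
\item Given the set $O=\{i:S_i=o\}$, each of $V$ and $W$ is i.i.d.\ uniform. Hence each of $X$ and $Y$ is i.i.d.\ uniform and independent of $O$.

\item Two conditionally independent copies of $S$ given $X$, or given $Y$, have independent sets $O$. Each is the set of visits of an irreducible aperiodic two-state chain to one state, so the two intersect almost surely. Thus PM holds, and by Corollary~\ref{cor:K} it suffices to show that $\kappa=h(G,\mu)$.

Put $\tau(o)=1$ and $\tau(b,d)=[d][b]^{-1}$. If an edge of $\Gamma_n(s,s')$ carries the words $v$ and $w$, then
\[
    [w]=\tau(s)\,[v]\,\tau(s')^{-1}.
\]
So $[v]$ is constant on components. This gives $H_n\ge H(\mu^{*n})$, and $\kappa\ge h(G,\mu)$.

For the upper bound, consider $\Gamma_n(o,o)$. Alice's vertex $(v,\vartheta)$ is adjacent to Bob's vertex $(v,\vartheta+\lambda)$ for each $\lambda\in\{0,1\}^n$. Hence her component does not depend on $\vartheta$. If $v'$ is obtained from $v$ by a move, then $(v,\vartheta)$ is adjacent to some vertex $(v',\vartheta')$ of Bob, which is adjacent to Alice's vertex $(v',\vartheta')$. In summary:
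\begin{equation}\label{eq:moves}
    \text{the component of $(v,\vartheta)$ in $\Gamma_n(o,o)$ depends only on $v$ up to moves.}
\end{equation}
The first and last visits to $o$ in $[0,n]$ are within distance $1$ of the endpoints. Given these times, the word $V$ between them is uniform. By Lemma~\ref{lem:basic}.b,
\[
    H_n\le\max_{n-2\le n'\le n}E_{n'}+O(1),
\]
where $E_n$ is the entropy of a uniform word of length $n$ taken up to moves.

Fix $m$. Two words $u,u'\in\cG^m$ with $[u]=[u']$ are linked by finitely many applications of the defining relations. After padding with letters $e$, each application is a sequence of moves. So there is $B=B(m)$ such that $ue^B$ and $u'e^B$ are linked by moves for all such pairs.

Write a uniform word of length $n$ as $u_1\dotsm u_kv'$, with $|u_j|=m$ and $\sqrt n\le|v'|<\sqrt n+m$. With probability tending to $1$, the word $v'$ contains at least $B$ letters $e$. These can be carried to the right of any $u_j$, used there, and carried back. The word is then determined up to moves by $([u_1],\dotsc,[u_k],v')$. Therefore $E_n\le\frac nm H(\mu^{*m})+o(n)$, and letting $m\to\infty$ gives $\kappa\le h(G,\mu)$.

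\item Consider the support graph of $(X_1^n,Y_1^n)$ with the end states left free. It contains $\Gamma_n(o,o)$, so moves and changes of $\vartheta$ preserve its components. Since $ae\equiv ea$, it also has edges that carry the words $(va,ve)$, for all $v$ and $a$. Thus every letter can be carried to the right end and replaced by $e$, and the graph is connected.

Now suppose that $f(X)=g(Y)$ almost surely, with $f$ bounded and real. Condition on $S_i=S_j=o$. The path inside $(i,j]$ is then independent of the outside, and Alice's outside letters are still i.i.d.\ uniform. For almost every choice of these letters, $f$ is therefore constant on the components of $\Gamma_{j-i}(o,o)$. By~\eqref{eq:moves} and Kolmogorov's zero--one law, $f$ is almost surely a function of $V$ alone, and it is unchanged by finitely many moves.

We may assume $|\cG|\ge2$. Let $V'$ be obtained from $V$ by reversing the pattern of the letters $e$ in $[-L,3L]$, while keeping the other letters in their order. Then $V'$ has the law of $V$, and $f(V')=f(V)$. Fix $k<L$. The patterns of $e$ shown by $V$ and $V'$ in $[-k,k]$ come from disjoint sets of positions. The numbers of other letters that $V$ and $V'$ have in $[-L,-k)$ are independent binomial variables with $L-k$ trials, independent of these two patterns. They differ by more than $2k+1$ with probability tending to $1$ as $L\to\infty$. In that event, the two windows use disjoint sets of the letters other than $e$.

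So $V_{-k}^k$ and $(V')_{-k}^k$ are asymptotically independent for every $k$. Approximating $f$ in $L^2$ by functions of finitely many letters gives $\E f(V)^2=\E f(V)f(V')\to(\E f(V))^2$. Hence $f$ is constant. \qedhere
\end{enumerate}
\end{proof}

When $M$ is rational, each $H_n$ is computable, so $\kappa=\inf_n H_n/n$ can be effectively approximated from above. Nothing better is possible.

\begin{corollary}\label{cor:undec}
Consider irreducible Markov pairs with rational transition probabilities and i.i.d.\ uniform marginals.
\begin{enumerate}[i.]
\item No algorithm decides whether $K>0$.
\item There is such a pair for which $K$ is not a computable real number.
\end{enumerate}
The same statements hold for $K^+$.
\end{corollary}

\begin{proof}
For a finitely presented group $G_0$, the free product $G=G_0*G_0*G_0$ is trivial if $G_0$ is trivial, and nonamenable otherwise. Since $h(G,\mu)>0$ for nonamenable $G$~\cite{KV83}, we have $h(G,\mu)>0$ exactly when $G_0$ is nontrivial. This property is undecidable by the Adian--Rabin theorem~\cite[\S IV.4]{LS}.

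For Part~ii, let $G=G_0*\zz$, where $G_0$ is finitely presented with unsolvable word problem. Bodart and Osin~\cite[\S3]{BO} proved that the asymptotic entropy of the simple random walk on this $G$, for any finite symmetric generating multiset, is not computable. In both cases we conclude with Theorem~\ref{thm:group}.
\end{proof}

\section{A Discontinuity at zero communication}\label{sec:gap}

We now show that PM cannot be removed from Theorem~\ref{thm:main}.iii or Corollary~\ref{cor:K}, even when each sequence nearly determines the other. Let $U_i$ and $V_i$, $i\in\zz$, be independent and uniform in $\ff_3$. Write $(Dv)_i=v_i-v_{i-1}$ and set
\begin{equation}\label{eq:pair}
    X_i=\big((DV)_i,\ U_i-V_i(DV)_i\big),\qquad Y_i=\big((DU)_i,\ V_i-U_i(DU)_i\big).
\end{equation}
This is a $1$-dependent finite-state source, with states $S_i=(U_i,V_i)$.

\begin{theorem}\label{thm:gap}
For the source~\eqref{eq:pair}, each of $X_1^n$ and $Y_1^n$ determines the other up to $9$ possibilities, and $K^+=\ln9$. However, for all real square-integrable $F=f(X)$ and $F'=g(Y)$ of mean zero,
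\begin{equation}\label{eq:maxcorr}
    |\E FF'|\le\rho\,\|F\|_2\|F'\|_2,\qquad\rho=\tfrac{2\sqrt2}{3}<1.
\end{equation}
Consequently $K=0$, and $\limsup_n p_n(R)\le\rho$ for every $R>0$.
\end{theorem}

\begin{proof}
Together with $S_0$, either of $X_1^n$ and $Y_1^n$ determines $S_0^n$, and hence the other word. So every component of $\Gamma_n(s,s')$ is a single edge, $H_n=(n+1)\ln9$, and $K^+=\ln9$.

We prove~\eqref{eq:maxcorr} by Fourier analysis, in the manner of~\cite{GG81}. The measure-preserving map $\alpha(u,v)=(u+Dv,\,v+1)$, where $1$ is the constant sequence, leaves $X$ unchanged. The characters $\chi_{\xi,\zeta}=\omega^{\xi\cdot U+\zeta\cdot V}$ form an orthonormal basis of $L^2$; here $\omega=\Exp{2\pi\mathrm i/3}$, and $\xi,\zeta$ are finitely supported sequences in $\ff_3$. Up to a phase, $\chi_{\xi,\zeta}\circ\alpha$ equals $\chi_{\xi,\zeta+D^*\xi}$, where $(D^*\xi)_i=\xi_i-\xi_{i+1}$. Hence the modulus of the Fourier coefficients of $F$ is constant on each set
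\begin{equation}\label{eq:triple}
    \{(\xi,\zeta+jD^*\xi):j\in\ff_3\}.
\end{equation}

Let $d(\xi)=-\min\operatorname{supp}\xi$, with $d(0)=-\infty$. For $\xi\ne0$ we have $d(D^*\xi)=d(\xi)+1$. In that case~\eqref{eq:triple} has three elements, and at most one of them belongs to
\[
    P\coloneqq\{(\xi,\zeta)\ne(0,0):d(\zeta)\le d(\xi)\}.
\]
Every element of $P$ has $\xi\ne0$. So $P$ carries a fraction $a\le\frac13$ of $\|F\|_2^2$. The remaining nonzero pairs satisfy $d(\xi)<d(\zeta)$. By the symmetric argument, they carry a fraction $a'\le\frac13$ of $\|F'\|_2^2$. The Cauchy--Schwarz inequality on each of the two sets gives
\[
    |\E FF'|\le\Big(\sqrt{a(1-a')}+\sqrt{(1-a)a'}\Big)\|F\|_2\|F'\|_2 .
\]
The factor in parentheses equals $\sin(\arcsin\sqrt a+\arcsin\sqrt{a'})$, which is at most $\rho$. This proves~\eqref{eq:maxcorr}.

Let $f$ and $g$ take the value $u$ with probabilities $q_u$ and $q'_u$. Applying~\eqref{eq:maxcorr} to centered indicators and summing over $u$ gives
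\[
    \P\{f=g\}\le\sum_u q_uq'_u+\rho\sum_u\sqrt{q_u(1-q_u)\,q'_u(1-q'_u)}.
\]
For a scheme of rate $R$, the right-hand side is at most $\Exp{-nR}+\rho$.

For everywhere defined functions, it is at most $1-(1-\rho)(1-\sum_uq_uq'_u)$, because
\[
    \sqrt{q_u(1-q_u)\,q'_u(1-q'_u)}\le\tfrac12\big(q_u(1-q'_u)+q'_u(1-q_u)\big).
\]
So $\P\{f_n\ne g_n\}\to0$ forces $\max_uq_u\to1$. Then $H(f_n(X_1^n))=o(n)$, and $K=0$.
\end{proof}

For this source, a suitable $\ell$-bit hash of $X_1^n$ lets Bob recover $X_1^n$ with error probability at most $9\cdot2^{-\ell}$. Any unbounded amount of communication thus raises the achievable rate from $0$ to the full entropy $\ln9$. Theorem~\ref{thm:main} settles the threshold for $p_n(R)$ and the value of $K^+$ in all cases, but for $K$ without PM it gives only the bound $K\le\kappa$. We leave the following open.

\begin{description}
\item[Problem.] \emph{Characterize $K$ for finite-state sources that do not satisfy PM.}
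\end{description}

\section{Examples}\label{sec:examples}

\subsection{Memoryless sources and positive chains}\label{ssec:positive}

If $|\cS|=1$, then $\Gamma_n$ is the $n$th power of the one-letter support graph. Changing one coordinate at a time shows that $C_n$ is the sequence $(X_i\wedge Y_i)_{i=1}^n$. Condition PM is trivial, and we recover~\eqref{eq:GK}.

More generally, let $S_i=(X_i,Y_i)$ be a Markov chain on a set $E\subseteq\cA\times\cB$, with all transitions within $E$ positive. The edges of $\Gamma_n(s,s')$ form the set $E^{n-1}\times\{s'\}$. So $\kappa$ is the entropy rate of the process $(X_i\wedge Y_i)_{i\in\zz}$. To check PM, condition on $X$ and on both copies of the states at all odd times. The states at even times are then independent, and each takes every value compatible with $X_i$ with probability bounded below. The same holds for $Y$. Hence $K=\kappa$, and the new phenomena of Sections~\ref{sec:groups} and~\ref{sec:gap} require forbidden transitions.

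\subsection{The free group}

Take $\cG=\{e,a,\bar a,b,\bar b\}$ with the smallest allowed set $\cT$, so that $G$ is free of rank $2$. Bob's word differs from Alice's by local shifts of the letters $e$ and by the creation and cancellation of adjacent inverse letters. The simple random walk on $G$ has asymptotic entropy $\frac12\ln3$, and ours moves with probability $\frac45$. By Theorem~\ref{thm:group},
\[
    K=K^+=\tfrac25\ln3,
\]
although the two sequences have no nonconstant common function, whether on finite blocks or on the whole line.

\appendix

\section{A Hypercontractive lemma}

The following estimate is due to Ahlswede and G\'acs~\cite{AG76}. We include a proof of the exact form used in Proposition~\ref{prop:converse}.

\begin{lemma}\label{lem:AG}
Consider finitely many laws of finite-valued pairs, each with a connected support graph. There is $\gamma>0$ such that, whenever $(\xi_j,\zeta_j)_{j=1}^m$ are independent pairs with laws in this family,
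\[
    \P\{\xi_1^m\in A,\ \zeta_1^m\in B\}\le\P\{\xi_1^m\in A\}^{\frac12+\gamma}\,\P\{\zeta_1^m\in B\}^{\frac12}
\]
for all sets $A$ and $B$.
\end{lemma}

\begin{proof}
For one law, let $Tf=\E[f(\xi)|\zeta]$. If $\|Tf\|_2=\|f\|_2$, then $f(\xi)$ is a function of $\zeta$, and so is constant by connectedness. Hence $T$ has a norm $\rho<1$ on functions of mean zero.

We claim that $\|Tf\|_2\le\|f\|_q$ for all $q<2$ close enough to $2$. It suffices to consider $f=1+\psi\ge0$ with $\E\psi=0$. Then $\|Tf\|_2^2\le1+\rho^2\|\psi\|_2^2$. On the other hand, uniformly in $q\in[\frac32,2]$,
\[
    \|f\|_q^2=1+(q-1)\|\psi\|_2^2+O(\|\psi\|_2^3).
\]
This proves the claim when $q-1\ge\frac12(1+\rho^2)$ and $\|\psi\|_2\le\epsilon$, for some fixed $\epsilon>0$. The functions $f$ with $\|\psi\|_2\ge\epsilon$ form a compact set on which $\|Tf\|_2<\|f\|_2$. There the claim follows by continuity in $q$.

Choose one $q<2$ for the whole family. By Minkowski's integral inequality, a tensor product of contractions from $L^q$ to $L^2$ is again such a contraction. Applying it to the indicator of $A$ and using the Cauchy--Schwarz inequality gives the result, with $\gamma=\frac1q-\frac12$.
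\end{proof}

\begin{thebibliography}{BDKY15}

\bibitem[AC98]{AC98}
R.~Ahlswede and I.~Csisz\'ar.
\newblock Common randomness in information theory and cryptography~II: CR capacity.
\newblock {\em IEEE Trans. Inf. Theory}, 44(1):225--240, 1998.

\bibitem[AG76]{AG76}
R.~Ahlswede and P.~G\'acs.
\newblock Spreading of sets in product spaces and hypercontraction of the Markov operator.
\newblock {\em Ann. Probab.}, 4(6):925--939, 1976.

\bibitem[BB18]{BB18}
D.~Berwanger and M.~van den Bogaard.
\newblock Consensus game acceptors and iterated transductions.
\newblock {\em Int. J. Found. Comput. Sci.}, 29(2):165--185, 2018.

\bibitem[BDKY15]{BDKY15}
I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin.
\newblock Disorder, entropy and harmonic functions.
\newblock {\em Ann. Probab.}, 43(5):2332--2373, 2015.

\bibitem[BEG17]{BEG17}
S.~Beigi, O.~Etesami, and A.~Gohari.
\newblock Deterministic randomness extraction from generalized and distributed Santha--Vazirani sources.
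\newblock {\em SIAM J. Comput.}, 46(1):1--36, 2017.

\bibitem[BO24]{BO}
C.~Bodart and D.~Osin.
\newblock Finitely presented groups with transcendental spectral radius.
\newblock {\em arXiv preprint}, 2024. 2404.17840.

\bibitem[Cov75]{Cov75}
T.~M. Cover.
\newblock A proof of the data compression theorem of Slepian and Wolf for ergodic sources.
\newblock {\em IEEE Trans. Inf. Theory}, 21(2):226--228, 1975.

\bibitem[Csi23]{Csi23}
L.~Csirmaz.
\newblock A short proof of the G\'acs--K\"orner theorem.
\newblock {\em arXiv preprint}, 2023. 2306.14718.

\bibitem[DZ]{DZ}
A.~Dembo and O.~Zeitouni.
\newblock {\em Large Deviations Techniques and Applications}.
\newblock Springer, second edition, 1998.

\bibitem[GG81]{GG81}
O.~Gabber and Z.~Galil.
\newblock Explicit constructions of linear-sized superconcentrators.
\newblock {\em J. Comput. Syst. Sci.}, 22(3):407--420, 1981.

\bibitem[GK73]{GK73}
P.~G\'acs and J.~K\"orner.
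\newblock Common information is far less than mutual information.
\newblock {\em Probl. Control Inf. Theory}, 2(2):149--162, 1973.

\bibitem[Hol09]{Hol09}
T.~Holenstein.
\newblock Parallel repetition: simplification and the no-signaling case.
\newblock {\em Theory Comput.}, 5:141--172, 2009.

\bibitem[KT02]{KT02}
J.~Kleinberg and \'E.~Tardos.
\newblock Approximation algorithms for classification problems with pairwise relationships: metric labeling and Markov random fields.
\newblock {\em J. ACM}, 49(5):616--639, 2002.

\bibitem[KV83]{KV83}
V.~A. Kaimanovich and A.~M. Vershik.
\newblock Random walks on discrete groups: boundary and entropy.
\newblock {\em Ann. Probab.}, 11(3):457--490, 1983.

\bibitem[LS]{LS}
R.~C. Lyndon and P.~E. Schupp.
\newblock {\em Combinatorial Group Theory}.
\newblock Springer, 1977.

\bibitem[MM12]{MM12}
K.~Makarychev and Y.~Makarychev.
\newblock Chain independence and common information.
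\newblock {\em IEEE Trans. Inf. Theory}, 58(8):5279--5286, 2012.

\bibitem[STW20]{STW20}
M.~Sudan, H.~Tyagi, and S.~Watanabe.
\newblock Communication for generating correlation: a unifying survey.
\newblock {\em IEEE Trans. Inf. Theory}, 66(1):5--37, 2020.

\bibitem[Wit75]{Wit75}
H.~S. Witsenhausen.
\newblock On sequences of pairs of dependent random variables.
\newblock {\em SIAM J. Appl. Math.}, 28(1):100--113, 1975.

\bibitem[YT22]{YT22}
L.~Yu and V.~Y.~F. Tan.
\newblock Common information, noise stability, and their extensions.
\newblock {\em Found. Trends Commun. Inf. Theory}, 19(2):107--389, 2022.

\end{thebibliography}
\end{document}
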